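# A short proof of the characterization of admissible entropies for nonlinear Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold, Carrillo and Matthes characterized the relative entropies to which the Bakry–Émery method applies for $\partial_tu=\Delta P(u)+\operatorname{div}(u\nabla V)$. They also characterized the nonlinearities that admit every entropy of the linear equation. We give short, self-contained proofs. The chemical potential and its gradient satisfy simple equations for one scalar diffusion operator, so the second-derivative computation reduces to one application of the chain rule. For the porous medium equation we show in addition that admissibility is the concavity of a single explicit function.

## 1. Introduction

### 1.1. Setting

We consider nonnegative solutions of
$$
\partial_tu=\Delta P(u)+\operatorname{div}(u\nabla V)\qquad\text{on }\mathbb R^d,\quad d\ge1. \tag{1}
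$$
The function $P\in C([0,\infty))\cap C^1((0,\infty))$ is strictly increasing, and $P(0)=0$. The function $V-\frac\lambda2|x|^2$ is convex for some $\lambda>0$, and $\min V=V(0)=0$.

Let $\phi$ be a primitive of $P'(r)/r$. Put $z_0=\phi(0+)$, and extend $\phi^{-1}$ by zero to $(-\infty,z_0]$. We fix a bounded equilibrium $u_\infty$ of mass $M\in(0,\infty)$, and choose the additive constant in $\phi$ so that
$$
u_\infty=\phi^{-1}(-V).
$$
Thus $-\infty\le z_0<0<\phi(\infty)$. Our $\phi$ and $z_0$ are the $\phi-\bar C$ and $\xi_{\min}$ of [ACM].

A *generator* is a function $g\in C^3((z_0,\infty))$ with $g'>0$ and $g(0)=0$. With $\xi=\phi(u)+V$, its relative entropy and dissipation are
$$
H_g(u)=\int_{\mathbb R^d}\int_{u_\infty}^{u}g(\phi(r)+V)\,dr\,dx,
\qquad
J_g(u)=\int_{\{u>0\}}u\,g'(\xi)|\nabla\xi|^2\,dx .
$$
Since $\phi(r)+V$ has the sign of $r-u_\infty$, the inner integral in $H_g$ is nonnegative. The function
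$$
y=g''/g'
$$
determines $g$ up to a positive factor. The standard entropy, $g(z)=z$, has $y\equiv0$.

For $r>0$ put
$$
\alpha=\frac{P(r)}r,\qquad \beta=P'(r),\qquad \mu=\beta-\Big(1-\frac1d\Big)\alpha,\qquad
\kappa=1-\frac1{2d}+\frac{(\mu-3\alpha/d)^2}{8\alpha\mu},
$$
where $\kappa$ is defined only if $\mu>0$. For a vector $v$ and a symmetric matrix $S$ with Frobenius norm $|S|$, the *Bakry–Émery remainder* is
$$
\begin{aligned}
R={}&\alpha\Big(|S|^2+2y\,v\cdot Sv+\tfrac12(y'+y^2)|v|^4\Big)+\tfrac12y|v|^4\\
&+(\beta-\alpha)\operatorname{tr}S\,\Big(\operatorname{tr}S+\tfrac12y|v|^2\Big).
\end{aligned}\tag{2}
$$
Here $\alpha,\beta$ are evaluated at $r$, and $y,y'$ at $z$. We derive this expression in Section 2.

We call $g$ (or $y$) **admissible for $P$** if $R\ge0$ for all $r>0$, all $z\ge\phi(r)$, and all $v,S$. This is the pointwise criterion of [ACM, §5.2]. Their Definition 5.12 states it in an equivalent scalar form.

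In [ACM, §5] the dissipation inequality is proved for sufficiently regular solutions, meaning that "all terms are smooth and that integration by parts is allowed". We use the same convention. Precisely, we call a solution *regular* if the following hold.

- For $t>0$ the set $\{u>0\}$ is open, and on it $u\in C^1$, $P(u)\in C^2$ and $\xi\in C^3$.
- $H_g(u(t))$ and $J_g(u(t))$ are continuous at $t=0$, with values in $[0,\infty]$, and can be differentiated under the integral for $t>0$.
- The divergences of $u\,g(\xi)\nabla\xi$ and of the field $X$ in (5) integrate to zero.

For weak solutions, [ACM] refers to the approximation schemes of [O, CJMTU]. Like [ACM], we do not carry these out. Only Theorem 1(ii) involves solutions of (1).

### 1.2. The theorems

The main theorem is [ACM, Proposition 6.2 and Corollary 6.3]. When $\mu>0$ on $(0,\infty)$, put
$$
\vartheta(z,\eta)=\sup\Big\{\kappa(r)\eta-\frac1{\alpha(r)}\ :\ r>0,\ \phi(r)<z\Big\}.
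$$

**Theorem 1.**

(i) *A generator is admissible for $P$ if and only if $\mu\ge0$ on $(0,\infty)$, $y\ge0$ on $(z_0,\infty)$, and one of the following holds:*

- (a) *$\mu>0$ everywhere, and for every $z>z_0$ we have $\vartheta(z,y(z))<\infty$ and $y'(z)\ge y(z)\,\vartheta(z,y(z))$;*
- (b) *$\mu$ has a zero, and $y\equiv0$.*

(ii) *Let $g$ be admissible and let $u$ be a regular solution. Write $H(t)=H_g(u(t))$ and $J(t)=J_g(u(t))$. Then*
$$
J'\le-2\lambda J,\qquad J(t)\le e^{-2\lambda(t-s)}J(s)\quad(t\ge s\ge0).
$$
*If $H(t)\to0$ as $t\to\infty$, then also*
$$
H(s)\le\frac{J(s)}{2\lambda},\qquad H(t)\le e^{-2\lambda(t-s)}H(s)\quad(t\ge s\ge0).
$$

The other two principal results of [ACM] are the classification for power laws (Proposition 6.17) and the description of the nonlinearities that admit all linear entropies (Theorem 7.20). We prove both in a sharper form.

**Theorem 2.** *Let $P(r)=r^m$ with $m>0$.*

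- (a) *If $m<1-\frac1d$, no generator is admissible.*
- (b) *If $1-\frac1d\le m<1$, then $y\equiv0$ is the only admissible function.*
- (c) *If $m\ge1$, then $\kappa$ is the constant $1+\frac{m-1}8\,\frac{d(m-1)-8}{d(m-1)+1}$, and $g$ is admissible if and only if*
$$
\omega(r)=r\,g'(\phi(r))^{-\kappa}\quad\text{is concave on }(0,\infty).
$$

*In case (c) the largest admissible function is $Y\equiv1$ for $m=1$, and $Y(z)=\frac1{(m-1)\kappa(z-z_0)}$ for $m>1$. The functions $(p-1)Y$ with $1\le p\le2$ are all admissible.*

**Theorem 3.** *The following are equivalent.*

- (a) *Every generator that is admissible for the linear diffusion $r\mapsto r$ is admissible for $P$, after restriction to $(z_0,\infty)$.*
- (b) *The two generators $e^z-1$ and $\log\frac{1+e^z}2$ are admissible for $P$.*
- (c) *For all $r>0$ we have $\mu>0$, $\alpha\le1$ and $\alpha\kappa\le1$.*

Since $\alpha>0$, condition (c) says exactly that the curve $(\alpha,\beta)$ lies in the compact set
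$$
\mathcal Q_{\rm lin}=\big\{0\le\alpha\le1,\ \ \mu\ge0,\ \ (\mu-3\alpha/d)^2+(8-4/d)\alpha\mu\le8\mu\big\}.
$$
This is the formulation in [ACM].

### 1.3. Earlier work and what is new

For $P(r)=r$, the entropies are $\int\psi(u/u_\infty)u_\infty\,dx$, where $g'(z)=e^z\psi''(e^z)$. They decay at rate $2\lambda$ when $1/\psi''$ is concave [BE, AMTU]. For nonlinear $P$, the standard entropy was treated in [CT, O, DD, CJMTU] under McCann's condition $\mu\ge0$ [M]. The general characterization is due to Arnold, Carrillo and Matthes [ACM], and I know of no proof other than theirs.

The proof below replaces each of its main steps.

1. In [ACM], the derivative of $J_g$ is split into six integrals, which are recombined through repeated integrations by parts. Here the pair $(\xi,\nabla\xi)$ solves the system (4), and the chain rule gives a pointwise identity with an explicit flux.
2. In [ACM], the sign of $R$ is determined using a sharp refinement of the trace inequality and its equality cases, with $d=1$ treated separately. Here a shift of $S$ leaves a quadratic in one real variable, in every dimension.
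3. The ODE comparison and blow-up arguments are replaced by a linear inequality for $1/y$.
4. In [ACM], Theorem 3 is proved by intersecting a two-parameter family of regions bounded by conics. Here it follows from two test functions and one chain of inequalities.

The concavity criterion in Theorem 2 and the two-generator test in Theorem 3 appear to be new. For $m=1$ the criterion is the concavity of $1/\psi''$. It therefore supplies, for porous media, the analogue of the Bakry–Émery condition that [ACM, Remark 5.9(c)] reports as apparently missing. Section 4 gives short proofs of some secondary results of [ACM], including the Csiszár–Kullback inequality under weaker hypotheses.

Several ingredients are borrowed. Taking the gradient of the equation for $P(u)$ is the device behind the Bresch–Desjardins entropy in fluid mechanics [BD]. Haspot [H] used this structure to relate the porous medium equation to pressureless Navier–Stokes flow. Splitting off a trace-free Hessian is standard in the Bakry–Émery calculus. The substitution $1/y$ is mentioned in [ACM, Remark 5.11(b)]. No result from these papers is used below.

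## 2. Proof of Theorem 1

### Step 1. The chain rule, and part (ii)

Work on $\{u>0\}$. Write $P$ for $P(u)$, and set $v=\nabla\xi$ and $S=\nabla^2\xi$. Then
$$
\partial_tu=\operatorname{div}(uv),\qquad uv=\nabla P+u\nabla V,\qquad u\,\partial_t\xi=\partial_tP .
$$
Multiplying the first equation by $P'(u)$ gives
$$
\Pi:=\partial_tP-\operatorname{div}(Pv)=u(\beta-\alpha)\operatorname{tr}S. \tag{3}
$$
For a regular solution, these formulas show that $\nabla V$ and $\Pi$ are $C^1$ on $\{u>0\}$.

Introduce the scalar operator
$$
Lf=u(\partial_tf-v\cdot\nabla f)-\operatorname{div}(P\nabla f)
=\partial_t(uf)-\operatorname{div}(ufv+P\nabla f).
$$
We claim that
$$
\boxed{\,L\xi=\Pi-u|v|^2,\qquad Lv=\nabla\Pi-u\,\nabla^2V\,v.\,} \tag{4}
$$
The first equation is immediate from the first form of $L$. For the second, insert $uv_i=\partial_iP+u\,\partial_iV$ and $\nabla v_i=\partial_iv$ into the second form:
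$$
Lv_i=\partial_i\big[\partial_tP-\operatorname{div}(Pv)\big]+\big[\partial_tu\,\partial_iV-\operatorname{div}(uv\,\partial_iV)\big]
=\partial_i\Pi-u\,v\cdot\nabla\partial_iV .
$$

The chain rule for $L$ is
$$
L\,F(W)=\sum_aF_a\,LW_a-P\sum_{a,b}F_{ab}\,\nabla W_a\cdot\nabla W_b .
$$
Apply it to $W=(\xi,v)$ and $F=\frac12w|v|^2$, where $w=g'(\xi)$. Since $g''=g'y$ and $g'''=g'(y'+y^2)$, we get
$$
\begin{aligned}
LF={}&\tfrac12wy|v|^2\big(\Pi-u|v|^2\big)+w\,v\cdot\big(\nabla\Pi-u\nabla^2V\,v\big)\\
&-Pw\Big(|S|^2+2y\,v\cdot Sv+\tfrac12(y'+y^2)|v|^4\Big).
\end{aligned}
$$
Now substitute
$$
w\,v\cdot\nabla\Pi=\operatorname{div}(\Pi wv)-\Pi w\big(\operatorname{tr}S+y|v|^2\big),
$$
and use (3) and $P=u\alpha$. The result is
$$
\partial_t(uF)+uw\big(v\cdot\nabla^2V\,v+R\big)=\operatorname{div}X,
\qquad X=uFv+P\nabla F+\Pi wv, \tag{5}
$$
where $R$ is exactly (2), evaluated at $(r,z)=(u,\xi)$.

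Since $V\ge0$, we have $\xi\ge\phi(u)$. Thus $R\ge0$ if $g$ is admissible. As $J=2\int uF$, integrating (5) gives $J'\le-2\lambda J$, and hence the decay of $J$.

Also $H'=\int g(\xi)\operatorname{div}(uv)=-J$. If $H(t)\to0$, then
$$
H(s)=\int_s^\infty J(t)\,dt\le \frac{J(s)}{2\lambda}.
$$
Hence $H'\le-2\lambda H$. This proves (ii).

### Step 2. The sign of the remainder

Fix $r$ and $z$. Put $q=y|v|^2$ and $\sigma=\operatorname{tr}S+q/2$, and let $A$ be the trace-free part of $S+y\,v\otimes v$. The trace of $S+y\,v\otimes v$ is $\sigma+q/2$, so
$$
|S|^2+2y\,v\cdot Sv=|A|^2+\tfrac1d(\sigma+q/2)^2-q^2 .
$$
The last term of (2) equals $(\mu-\alpha/d)(\sigma^2-q\sigma/2)$. Therefore
$$
R=\alpha|A|^2+\mu\sigma^2-\frac12\Big(\mu-\frac{3\alpha}d\Big)y|v|^2\sigma
+\frac\alpha2\Big(y'+\frac y\alpha-\Big(1-\frac1{2d}\Big)y^2\Big)|v|^4. \tag{6}
$$
For fixed $v$, as $S$ varies, $A$ ranges over all trace-free symmetric matrices and $\sigma$ ranges independently over $\mathbb R$. So we may set $A=0$ and minimize over $\sigma$. We find that $R\ge0$ for all $v,S$ if and only if either
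$$
\mu(r)>0\quad\text{and}\quad y'(z)+\frac{y(z)}{\alpha(r)}\ge\kappa(r)\,y(z)^2, \tag{7}
$$
or
$$
\mu(r)=0,\qquad y(z)=0,\qquad y'(z)\ge0. \tag{8}
$$

### Step 3. Part (i)

Let $g$ be admissible. Then $\mu\ge0$. Since $\kappa\ge\frac12$, both (7) and (8) imply
$$
y'(z)+\frac{y(z)}{\alpha(r)}\ge\frac12y(z)^2\qquad\text{whenever }z\ge\phi(r). \tag{9}
$$
In particular, $e^{z/\alpha(r)}y(z)$ is nondecreasing on $[\phi(r),\infty)$ for every $r>0$. Hence each of the properties $y>0$ and $y\ge0$ persists as $z$ increases.

Suppose that $y(z_1)<0$. Then $h=-1/y$ is positive on $(z_0,z_1]$. On that interval (9) reads
$$
h'(z)\ge\frac12+\frac{h(z)}{\alpha(r)}\qquad\text{whenever }z\ge\phi(r).
$$
If $z_0=-\infty$, the bound $h'\ge\frac12$ contradicts $h>0$. If $z_0$ is finite, then
$$
\alpha(r)=\frac1r\int_0^rP'(s)\,ds\le\phi(r)-z_0\longrightarrow0\qquad(r\to0),
$$
which forces $h'(z_1)=\infty$. Thus $y\ge0$.

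If $\mu(r)=0$ for some $r$, then $y=0$ on $[\phi(r),\infty)$ by (8). Since positivity persists, $y\equiv0$. This is (b).

Otherwise (7) holds whenever $z\ge\phi(r)$. Where $y(z)>0$, taking the supremum over $r$ gives $\vartheta(z,y(z))\le y'(z)/y(z)$. Where $y(z)=0$, we have $y'(z)\ge0$ and $-\infty<\vartheta(z,0)\le0$. This is (a).

Conversely, (a) and $y\ge0$ give (7) for $z>\phi(r)$, and by continuity also for $z=\phi(r)$. In case (b), formula (6) reduces to $R=\alpha|A|^2+\mu\sigma^2\ge0$. ∎

**Remark.** The approximation schemes of [O, CJMTU] use positive smooth solutions on smooth bounded convex domains, with $v\cdot n=0$ on the boundary. Identity (5) applies there directly. Differentiating the boundary condition along the tangent vector $v$ gives
$$
X\cdot n=Pw\,n\cdot Sv=-Pw\,v\cdot(v\cdot\nabla)n\le0,
$$
where $n$ is the outer normal. So $J'\le-2\lambda J$ holds in that setting as well.

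## 3. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Here $\alpha=r^{m-1}$, $\beta=m\alpha$ and $\mu=(m-1+\frac1d)\alpha$. This gives (a) and the value of $\kappa$.

In case (b), $y\equiv0$ is admissible because $\mu\ge0$. Let $y$ be any admissible function. Since $\alpha(0+)=\infty$, letting $r\to0$ in (9) gives $y'\ge y^2/2$. If $y(z_1)>0$, then $1/y$ is positive on $[z_1,\infty)$ and has derivative at most $-\frac12$, which is impossible. So $y\equiv0$. This argument applies to every $P$ with $\alpha(0+)=\infty$.

In case (c), $\phi$ maps $(0,\infty)$ onto $(z_0,\infty)$. Since $\alpha$ is nondecreasing, $\vartheta(\phi(r),\eta)=\kappa\eta-1/\alpha(r)$. Differentiate $\omega$, using $r\phi'=\beta$ and $r\beta'=(m-1)\beta$. With $y,y'$ evaluated at $\phi(r)$, this gives
$$
\frac{r\omega'}\omega=1-\kappa\beta y,\qquad
\frac{r^2\omega''}\omega=-\kappa\beta^2\Big(y'+\frac y\alpha-\kappa y^2\Big).
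$$
By Theorem 1, $g$ is admissible if and only if $y\ge0$ and $\omega''\le0$.

A positive concave function on $(0,\infty)$ satisfies $0\le r\omega'\le\omega$. So concavity alone implies
$$
0\le y(\phi(r))\le\frac1{\kappa\beta(r)}=Y(\phi(r)).
$$
For the last equality, note that $\beta=(m-1)(\phi-z_0)$ when $m>1$. Finally, $y=(p-1)Y$ corresponds to $\omega=c\,r^{2-p}$, which is concave for $1\le p\le2$. ∎

**Remark.** The ordering and the two-sided bounds in [ACM, Proposition 6.17(d)] can be read off as in that paper. For $m>1$, put $\gamma=\frac{p-1}{(m-1)\kappa}$, and normalize the generator of $(p-1)Y$ as
$$
g(z)=|z_0|\big[(1+z/|z_0|)^{1+\gamma}-1\big].
$$
Then $|g(z)|$ increases with $p$, and hence so does $H_g(u)$. Moreover,
$$
g(\phi(r)+V)+|z_0|=|z_0|^{-\gamma}\Big(\tfrac m{m-1}r^{m-1}+V\Big)^{1+\gamma}.
$$
Integrate over $0<r<u(x)$ and then over $x$. For $u$ of mass $M$, this shows that $H_g(u)+C_0$ is comparable to $\int(u^{m+(m-1)\gamma}+V^{1+\gamma}u)\,dx$. Here $C_0\in(0,\infty)$ is the value of the same double integral at $u=u_\infty$.

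**Proof of Theorem 3.** For linear diffusion, $\alpha=\kappa=1$ and $z_0=-\infty$. By (7), its admissible functions are the solutions of $y'\ge y^2-y$ on $\mathbb R$. By Theorem 2, they satisfy $0\le y\le1$.

(a)⇒(b). The two generators have $y\equiv1$ and $y=1/(1+e^z)$. Both solve $y'=y^2-y$.

(b)⇒(c). For $y\equiv1$, alternative (8) is impossible, and (7) gives $\mu>0$ and $\alpha\kappa\le1$. For $y=1/(1+e^z)$, dividing (7) by $y$ gives $y-1+1/\alpha\ge\kappa y$. Letting $z\to\infty$ yields $\alpha\le1$.

(c)⇒(a). If $y'\ge y^2-y$ and $0\le y\le1$, then
$$
\alpha y'+y\ \ge\ \alpha y^2+(1-\alpha)y\ \ge\ y^2\ \ge\ \alpha\kappa y^2 .
$$
This is (7). ∎

## 4. Two complements

This section is not needed for Theorems 1–3.

### 4.1. Non-standard entropies for general nonlinearities

The next statement, together with Theorem 1, recovers [ACM, Propositions 6.10 and 6.13]. Multiplication by a cutoff replaces the gluing construction used there.

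**Proposition 4.** *Assume that $\mu>0$ and $\phi(\infty)=\infty$. Define*
$$
Y(\phi(r))=\Big(P(r)\int_r^\infty\frac{\kappa(s)P'(s)}{sP(s)}\,ds\Big)^{-1},
$$
*with $Y\equiv0$ if the integral diverges. Then every admissible $y$ satisfies $y\le Y$.*

*Suppose also that, for some $r_*\ge0$, we have $\alpha(s)\le\alpha(r)$ and $\kappa(s)\le\kappa(r)$ whenever $0<s\le r$ and $r>r_*$. Then $\chi Y$ is admissible for every nondecreasing $C^1$ function $\chi:(z_0,\infty)\to[0,1]$ that vanishes on $\phi((0,r_*])$.*

*Proof.* Since $P'\ge\mu>0$, we may use $z=\phi(r)$ as the variable. Then $dP/dz=P/\alpha$, so (7) at $z=\phi(r)$ reads
$$
\frac d{dz}(Py)\ge\kappa Py^2.
$$
If $y(z)>0$, then $y>0$ on $[z,\infty)$. Integrating $-\frac d{dz}\frac1{Py}\ge\frac\kappa P$ over this half-line gives $y(z)\le Y(z)$.

The function $Y$ satisfies (7) at $(r,\phi(r))$ with equality. For $r>r_*$, the monotonicity assumption extends (7) to all pairs $(s,\phi(r))$ with $s\le r$. At such pairs,
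$$
(\chi Y)'+\frac{\chi Y}\alpha\ge\chi\Big(Y'+\frac Y\alpha\Big)\ge\chi\kappa Y^2\ge\kappa(\chi Y)^2 .
$$
At all remaining pairs $\chi=0$, and (7) for $\chi Y$ reduces to $\chi'Y\ge0$. ∎

### 4.2. The Csiszár–Kullback inequality

Theorem 8.1 of [ACM] bounds the $L^1$ distance to equilibrium by the entropy. It assumes either regular nondegenerate diffusion with $\inf P'>0$, or degenerate diffusion with $P'>0$ and a monotonicity condition near zero. In fact, positivity of $P'$ at one point is enough. The proof uses the classical decomposition of a convex entropy into entropies of Kruzhkov type [K].

**Proposition 5.** *Assume that $P'(\max u_\infty)>0$. For every generator $g$ there is a constant $C$ such that*
$$
\|u-u_\infty\|_{L^1}^2\le C\,H_g(u)
$$
*for all $u\ge0$ of mass $M$.*

*Proof.* Put $U_\varepsilon=\phi^{-1}(-\varepsilon-V)\le u_\infty$. We first bound the mass of $u_\infty-U_\varepsilon$.

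Since $\max u_\infty=\phi^{-1}(0)$, there is $a\in(0,|z_0|/2)$ such that $\phi^{-1}$ is Lipschitz on $[-2a,0]$, say with constant $\ell$. Let $0<\varepsilon<a$ and $\tau=1-\varepsilon/a$. Convexity gives $V(\tau x)\le\tau V(x)$. Hence
$$
U_\varepsilon(\tau x)\ge u_\infty(x)\ \text{ if }V(x)\ge a,
\qquad
U_\varepsilon(\tau x)\ge u_\infty(x)-\ell\varepsilon\ \text{ if }V(x)<a .
$$
Integrating in $x$ and using $1-d\varepsilon/a\le\tau^d\le1$, we obtain
$$
\int(u_\infty-U_\varepsilon)\,dx\le K\varepsilon,\qquad K=\frac{dM}a+\ell\,|\{V<a\}| .
$$

Let $\delta=\int(u_\infty-u)_+\,dx=\frac12\|u-u_\infty\|_{L^1}$. Then $\int(U_\varepsilon-u)_+\,dx\ge\delta-K\varepsilon$, and $\delta/K\le M/K<a$. At points where $u<u_\infty$, Tonelli's theorem gives
$$
\int_{u_\infty}^ug(\phi(r)+V)\,dr
=\int_u^{u_\infty}\!\!\int_0^{-\phi(r)-V}g'(-\varepsilon)\,d\varepsilon\,dr
=\int_0^{|z_0|}g'(-\varepsilon)\,(U_\varepsilon-u)_+\,d\varepsilon .
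$$
At all other points the first expression is nonnegative and the last one vanishes. Therefore
$$
H_g(u)\ge\int_0^{\delta/K}g'(-\varepsilon)(\delta-K\varepsilon)\,d\varepsilon
\ge\frac{\delta^2}{2K}\min_{[-a,0]}g' .
$$
This proves the claim. ∎

Under this hypothesis, the entropy decay in Theorem 1(ii) gives $\|u(t)-u_\infty\|_{L^1}\le (C\,H(0))^{1/2}e^{-\lambda t}$ for solutions of mass $M$.
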